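\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ls}{\lambda^{\star}}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{The Fourier and Hankel transforms as light cone scatterings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the scattering from the past to the future light cone for a family of Klein-Gordon equations in three-dimensional spacetime. It is a tensor product of two Hankel transforms, and every order $\nu>-1$ occurs. For antiperiodic free Dirac waves outside the light cone of Minkowski space it is the Fourier transform of the plane. We prove that the square integrable functions which vanish on an interval $(0,c)$ together with their cosine, or sine, transform are exactly those produced by free Dirac waves issued from a half-plane. This extends Burnol's causal interpretation of the Hankel transform of order zero, and answers his question about the cosine and sine kernels.
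\end{abstract}

\begin{quote}\footnotesize
keywords: Klein-Gordon and Dirac equations; Fourier and Hankel transforms; Sonine spaces; Scattering.
\end{quote}

\section{Introduction}

Our spacetime has coordinates $(t,z,y)$ and metric $dt^2-dz^2-dy^2$. We put $r=\sqrt{z^2+y^2}$ and use on the half-plane $y>0$ the parabolic coordinates
\[ r_1=\frac{r+z}2,\qquad r_2=\frac{r-z}2,\qquad\text{so that}\qquad y^2=4r_1r_2 .\]
Let $B_\nu=u\frac{d^2}{du^2}+(\nu+1)\frac d{du}$, and let $B_\nu^{(i)}$ be this operator acting in $r_i$. For $\alpha,\beta>-1$ we study the Klein-Gordon equation
\begin{equation}\label{kg}
\phi_{tt}-\Delta_{\alpha,\beta}\,\phi+\phi=0,\qquad
\Delta_{\alpha,\beta}=\frac1r\big(B^{(1)}_\alpha+B^{(2)}_\beta\big)=\frac1\varrho\operatorname{div}\varrho\nabla ,
\end{equation}
where $\varrho=r_1^{\alpha+1/2}r_2^{\beta+1/2}$. Put $d\sigma=r_1^\alpha r_2^\beta\,dr_1dr_2$. Let $\cS$ be the space of smooth functions on the closed quadrant $r_1,r_2\ge0$ which decrease rapidly with all their derivatives, and let $Q$ be its completion for the norm
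\[ \|g\|_Q^2=\int(|\nabla g|^2+|g|^2)\,r\,d\sigma=\int\bar g\,\big(r-B^{(1)}_\alpha-B^{(2)}_\beta\big)g\,d\sigma .\]
This quadratic form defines $1-\Delta_{\alpha,\beta}$ as a self-adjoint operator on $L^2(r\,d\sigma)$. We write $\cE$ for the Hilbert space of solutions with finite energy
\[ E(\phi)=\|\phi(t)\|_Q^2+\int|\phi_t(t)|^2\,r\,d\sigma ,\]
and $\phi_\pm(r_1,r_2)$ for the values of $\phi$ on the cones $t=\pm r$. The operator $\epsilon$ on $\cE$ is $+1$ on positive frequencies ($e^{-i\omega t}$, $\omega>0$) and $-1$ on negative frequencies.

We take the Hankel transform of order $\nu>-1$ in the form
\[ \cH_\nu f(v)=\int_0^\infty(uv)^{-\nu/2}J_\nu(2\sqrt{uv})\,f(u)\,u^\nu du .\]
It is a unitary involution of $L^2_\nu=L^2(0,\infty;u^\nu du)$. With $u=x^2/2$, the order $-\frac12$ is the cosine transform acting on $f$, and the order $\frac12$ is the sine transform acting on $xf$.

\begin{theorem}\label{th1}
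The maps $\phi\mapsto\phi_\pm$ are unitary from $\cE$ onto $Q$. With $n=\frac12(\alpha+\beta)$,
\[ \phi_+=(\cH_\alpha\otimes\cH_\beta)\,\big(e^{-i\pi(n+1)\epsilon}\phi\big)_- .\]
Hence the scattering $\phi_-\mapsto\phi_+$ is a scalar multiple of $\cH_\alpha\otimes\cH_\beta$ if and only if $n$ is an integer, the scalar being then $(-1)^{n+1}$.
\end{theorem}

For the free equation on Minkowski space, the identification of finite energy waves with their data on one cone is due to Lundberg \cite{lund}. What matters here is that the condition bears only on the sum $\alpha+\beta$: any order $\alpha$ is allowed, once we accept a second variable. From now on $n$ is an integer. As $e^{-r_2}$ is invariant under $\cH_\beta$, we can remove the second variable with
\[ (\Pi g)(u)=\int_0^\infty g(u,r_2)\,e^{-r_2}r_2^\beta\,dr_2,\qquad \Pi\phi_+=(-1)^{n+1}\cH_\alpha\,\Pi\phi_- .\]
The operator $\Pi$ maps $Q$ onto the space $Q_\alpha$ of functions such that $\|f\|_{Q_\alpha}^2=\int_0^\infty(|f|^2+|f'|^2)u^{\alpha+1}du$ is finite.

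The Sonine space $K^\alpha_{a,b}$ consists of the $f\in L^2_\alpha$ such that $f=0$ on $(0,a)$ and $\cH_\alpha f=0$ on $(0,b)$. In order zero it was described by an explicit isometric expansion by de~Branges \cite{bra} and V.~Rovnyak \cite{rov}. The other integer orders were treated by J. and V.~Rovnyak \cite{rovs}. Burnol \cite{bur} found that $\cH_0$ is the scattering of the two-dimensional Klein-Gordon equation across the Rindler wedge, and that the Sonine condition expresses the vanishing of the Cauchy data on an interval. For the cosine and sine transforms he had obtained in \cite{burF} differential systems whose potentials are built from Fredholm determinants; see \cite{burG} and Suzuki \cite{suz} for developments of that method, in which the equation is manufactured from the transform. At the end of \cite{bur} he asked whether the cosine and sine kernels could be understood like $\cH_0$, on a part of a Minkowski space of possibly higher dimension.

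Let $\cE_{a,b}$ be the space of the $\phi\in\cE$ whose Cauchy data at time $t=b-a$ vanish for $z<a+b$.

\begin{theorem}\label{th2}
Let $\frac12(\alpha+\beta)$ be an integer and let $a,b>0$.
\begin{enumerate}
\item[(i)] If $\phi\in\cE_{a,b}$, then $\Pi\phi_-\in K^\alpha_{a,b}$.
\item[(ii)] Let $-1<\alpha<1$ and $\beta=-\alpha$. A function $f\in Q_\alpha$ belongs to $K^\alpha_{a,b}$ if and only if $f=\Pi\phi_-$ for some $\phi\in\cE_{a,b}$.
\item[(iii)] Whenever $\alpha$ is not a positive integer, the functions $\Pi\phi_-$, $\phi\in\cE_{a,b}$, are dense in $K^\alpha_{a,b}$.
\end{enumerate}
\end{theorem}

For the Fourier transform the equation is the free one, and a first order system allows us to reach all of $L^2$. We use the conformal coordinates $x=(x_1,x_2)$ defined by
\begin{equation}\label{conf}
z+iy=\tfrac12(x_1+ix_2)^2,\qquad r_i=\tfrac12x_i^2,\qquad dz\,dy=|x|^2dx .
\end{equation}
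An odd function of $x$ is an antiperiodic function of $(z,y)$: it changes sign after one turn around the origin. The Fourier transform $\cF f=\widehat f$ of $\RR^d$ has the kernel $(2\pi)^{-d/2}e^{-ix\cdot\xi}$.

\begin{theorem}\label{th3}
Let $F,G$ be odd functions in $L^2(\RR^2;|x|^2dx)$. Let $(\phi,\psi)$ be the solution, in the region $|t|\le r$, of the free Dirac system
\begin{equation}\label{dirac}
\psi_t-\psi_z=\phi-\phi_y,\qquad \phi_t+\phi_z=-\psi-\psi_y
\end{equation}
with Cauchy data $(F,G)$ at $t=0$. The boundary values
\[ g=(x_1\phi+x_2\psi)\big|_{t=-r},\qquad k=(x_1\psi-x_2\phi)\big|_{t=r} \]
satisfy
\begin{equation}\label{iso}
k=\cF g,\qquad 2\int|g|^2dx=\int(|F|^2+|G|^2)\,|x|^2dx=2\int|k|^2dx ,
\end{equation}
and every even $g\in L^2(\RR^2)$ is obtained. For $j\in\{0,1\}$ put $w_j(x_2)=x_2^je^{-x_2^2/2}$ and
\begin{equation}\label{fdef}
f=\int_\RR g(\cdot,x_2)\,w_j(x_2)\,dx_2,\qquad\text{so that}\qquad \widehat f=i^j\int_\RR k(\cdot,x_2)\,w_j(x_2)\,dx_2 .
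\end{equation}
Let $a>0$. A function $f\in L^2(\RR)$ of parity $(-1)^j$ vanishes together with $\widehat f$ on $(-\sqrt{2a},\sqrt{2a})$ if and only if it is given by \eqref{fdef} for some Cauchy data vanishing for $z<2a$. It is orthogonal to all such functions if and only if the Cauchy data corresponding to $g=f\otimes w_j$ vanish for $z>2a$.
\end{theorem}

A wave issued from $z\ge2a$ does not reach $x_1=0$ within $|t|\le r$, so the antiperiodicity plays no part for it. The Sonine functions of the cosine and sine transforms are thus given, for $x_1>0$, by \eqref{fdef} applied to ordinary Dirac waves on Minkowski space. This answers Burnol's question. In contrast with \cite{bur}, a given $f$ comes from many waves. The last section shows that for a free field on a wedge one cannot have a unitary correspondence respecting all the support conditions, except in order zero.

We do not know whether (ii) extends to non-integer $\alpha>1$. For positive integer $\alpha$ we claim only Theorem \ref{th1} and (i).

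The double cover \eqref{conf} and the parabolic coordinates are those used by Sommerfeld and Lamb for diffraction by a half-plane. The plane wave parametrization and the regularization of Sonine functions used below are taken from \cite{bur}. For Bessel functions and orthogonal polynomials we refer to \cite{wat,sze}.

\section{Radial waves}\label{secrad}

For any finite energy solution we define $\phi_\pm=\phi(0)+\int_0^{\pm r}\phi_t\,dt$. This makes sense almost everywhere and is continuous from the energy norm to $L^2_{\rm loc}$. It is therefore enough to compute on a dense subspace.

We start with one space variable. Let $\nu>-1$, $\kappa=\frac12(\nu+1)$, and consider
\begin{equation}\label{rad}
\varphi_{tt}-\tfrac1rB_\nu\varphi+\varphi=0,\qquad E(\varphi)=\|\varphi\|^2_{Q_\nu}+\int_0^\infty|\varphi_t|^2r^{\nu+1}dr .
\end{equation}
The Laguerre functions $\ell_j^\nu(r)=e^{-r}L_j^{(\nu)}(2r)$ are an orthogonal basis of $L^2_\nu$, and
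\[ \|\ell^\nu_j\|^2=\frac{\Gamma(j+2\kappa)}{4^\kappa j!},\qquad (r-B_\nu)\ell^\nu_j=2(j+\kappa)\ell^\nu_j,\qquad \cH_\nu\ell^\nu_j=(-1)^j\ell^\nu_j .\]
Even Schwartz functions are dense in $Q_\nu$, and for them $\|g\|^2_{Q_\nu}=\langle(r-B_\nu)g,g\rangle$, the scalar product being that of $L^2_\nu$. So the $\ell^\nu_j$ are also an orthogonal basis of $Q_\nu$, and
\begin{equation}\label{qnorm}
\|g\|_{Q_\nu}^2=\sum_j\frac{2(j+\kappa)4^\kappa j!}{\Gamma(j+2\kappa)}\,|\langle g,\ell^\nu_j\rangle|^2 .
\end{equation}

The operator $\frac1rB_\nu$ is diagonalized by the Fourier-Bessel transform. We label the modes by the \emph{inverse} of their frequency:
\[ \tau\in(-1,1),\qquad \omega=1/\tau,\qquad \mu=\sqrt{\omega^2-1},\qquad dm=(1-\tau^2)^{\nu/2}d\tau .\]
Then $\mu^{\nu+1}|d\mu|=|\omega|^{\nu+3}dm$. By Plancherel's theorem the finite energy solutions are
\[ \varphi(t,r)=\int_{-1}^1A(\tau)\,|\omega|^\kappa e^{-i\omega t}\,\frac{J_{\nu/2}(\mu r)}{(\mu r)^{\nu/2}}\,dm,\qquad E(\varphi)=2\int|A|^2dm ,\]
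and $\epsilon$ is multiplication by $\sgn\tau$. Take $A$ smooth with compact support in $(-1,1)\setminus\{0\}$. The phases $\omega\pm\mu$ have no critical point, so $\varphi_\pm$ decrease rapidly with all their derivatives.

For small real $w$ we have $\sum_jw^j\ell^\nu_j(r)=(1-w)^{-2\kappa}e^{-sr}$ with $s=\frac{1+w}{1-w}$. For $\Re p>0$ we have \cite[\S13.2]{wat}
\[ \int_0^\infty e^{-pr}\,\frac{J_{\nu/2}(\mu r)}{(\mu r)^{\nu/2}}\,r^\nu dr=\frac{2^{\nu/2}\Gamma(\kappa)}{\sqrt\pi}\,(p^2+\mu^2)^{-\kappa}.\]
On the cone $t=\pm r$ we need $p=s\pm i\omega$, for which
\[ (1-w)^2(p^2+\mu^2)=\pm2i\omega\,\big(1-2\tau(\pm iw)+(\pm iw)^2\big).\]
We recognize the generating function of the Gegenbauer polynomials $C_j^\kappa$, and obtain
\begin{equation}\label{geg}
\langle\varphi_\pm,\ell^\nu_j\rangle=\frac{\Gamma(\kappa)}{\sqrt{2\pi}}\,(\pm i)^j\int_{-1}^1e^{\mp i\pi\kappa\epsilon/2}A(\tau)\,C_j^\kappa(\tau)\,dm .
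\end{equation}
The $C_j^\kappa$ are an orthogonal basis of $L^2(dm)$, with
\[ \int(C_j^\kappa)^2dm=\frac{2\pi\,\Gamma(j+2\kappa)}{4^\kappa j!\,(j+\kappa)\Gamma(\kappa)^2}.\]
Comparison with \eqref{qnorm} gives $\|\varphi_\pm\|_{Q_\nu}^2=E(\varphi)$. So \eqref{geg} extends to all $A\in L^2(dm)$. It shows that both maps $\varphi\mapsto\varphi_\pm$ are onto $Q_\nu$, and that
\begin{equation}\label{radscat}
\varphi_+=\cH_\nu\big(e^{-i\pi\kappa\epsilon}\varphi\big)_- .
\end{equation}

\section{Parabolic coordinates and the scattering}

We now prove Theorem \ref{th1}, for arbitrary $\alpha,\beta>-1$. Let $Y_l=r^lP_l^{(\beta,\alpha)}(z/r)$, where $P_l^{(\beta,\alpha)}$ is the Jacobi polynomial. It is a homogeneous polynomial of degree $l$ in $(r_1,r_2)$, and Jacobi's differential equation says that $B^{(1)}_\alpha+B^{(2)}_\beta$ annihilates it. Euler's identity then gives
\[ \big(B^{(1)}_\alpha+B^{(2)}_\beta\big)\big(Y_l\,\varphi(r)\big)=Y_l\,B_{\nu_l}\varphi,\qquad \nu_l=\alpha+\beta+1+2l .\]
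In the variables $r$ and $c=z/r$, the measure $d\sigma$ is a multiple of $r^{\alpha+\beta+1}(1-c)^\beta(1+c)^\alpha dr\,dc$. So the functions $Y_l\,\ell_j^{\nu_l}(r)$, which lie in $\cS$, are an orthogonal basis of $L^2(d\sigma)$. They are eigenfunctions of $r-B^{(1)}_\alpha-B^{(2)}_\beta$ with eigenvalues $2(j+l+n+1)$. Hence $Q=\bigoplus_lY_l\,Q_{\nu_l}$, and \eqref{kg} is the orthogonal sum of the equations \eqref{rad} with $\kappa=l+n+1$. The unitarity follows.

The products $\ell^\alpha_{j_1}(r_1)\ell^\beta_{j_2}(r_2)$ are another orthogonal basis of eigenfunctions of the same operator, with eigenvalues $2(j_1+j_2+n+1)$. Thus $Y_l\,\ell_j^{\nu_l}$ is a combination of those with $j_1+j_2=j+l$, and $\cH_\alpha\otimes\cH_\beta$ multiplies it by $(-1)^{j+l}$. In other words $\cH_\alpha\otimes\cH_\beta$ acts on the $l$-th summand as $(-1)^l\cH_{\nu_l}$. Since $e^{-i\pi\kappa\epsilon}=(-1)^le^{-i\pi(n+1)\epsilon}$, equation \eqref{radscat} completes the proof of Theorem \ref{th1}.

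\section{Causality and waves issued from a half-plane}\label{seccaus}

Let $\theta$ be one of the functions $z$, $r$, $-r$. Let $\chi\ge0$ be smooth and non-increasing, with $\chi'$ compactly supported. For $\phi\in\cE$, with energy density $\mathsf e=|\phi_t|^2+|\nabla\phi|^2+|\phi|^2$, we have
\[ \frac d{dt}\int\chi(\theta+t)\,\mathsf e\,r\,d\sigma=\int\chi'(\theta+t)\big(\mathsf e-2\Re\,\overline{\phi_t}\,\nabla\theta\cdot\nabla\phi\big)\,r\,d\sigma\le0 ,\]
first for solutions with bounded frequencies, then by density. So if the Cauchy data at time $t_0$ vanish for $\theta<c$, then $\phi$ vanishes for $\theta<c-|t-t_0|$.

We shall use the null coordinates
\[ u=\frac{z-t}2,\qquad v=\frac{z+t}2 .\]
We have $(u,v)=(r_1,-r_2)$ on the past cone and $(u,v)=(-r_2,r_1)$ on the future cone. A wave in $\cE_{a,b}$ vanishes in the wedge $W=\{u<a,\ v<b\}$. Hence $\phi_-=0$ for $r_1<a$ and $\phi_+=0$ for $r_1<b$. This proves (i) of Theorem \ref{th2}.

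For the converse we need a supply of waves in $\cE_{a,b}$. Suppose that $\alpha$ is not a positive integer, and write $\alpha=n+\gamma$, $\beta=n-\gamma$. Then $\gamma$ is not a positive integer either. Let $\delta=\partial/\partial r_1-\partial/\partial r_2$. This vector field annihilates $r$, so it is tangent to the cones. Direct computation gives, for all values of the indices,
\begin{gather}
\delta\,\Delta_{\alpha,\beta}=\Delta_{\alpha+1,\beta+1}\,\delta,\qquad
\Delta_{\gamma,-\gamma}\,r_1^{-\gamma}=r_1^{-\gamma}\Delta_{-\gamma,-\gamma},\label{inter}\\
\Delta_{-\gamma,-\gamma}=\partial_z^2+\partial_y^2+\frac{1-2\gamma}y\,\partial_y .\notag
\end{gather}
Therefore $\Lambda\Theta=\delta^n(r_1^{-\gamma}\Theta)$ solves \eqref{kg} for $r_1>0$ whenever $\Theta$ solves the equation with indices $(-\gamma,-\gamma)$. The latter equation is invariant under translations of $z$.

Let $\cA$ be the space of functions $h$, holomorphic for $\Re\lambda>0$ and smooth for $\Re\lambda\ge0$, $\lambda\neq0$, such that
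\[ |h^{(j)}(\lambda)|\le C_{j,N}\,(|\lambda|+|\lambda|^{-1})^{-N}\,|e^{-a\lambda-b/\lambda}|\qquad\text{for all }j,N .\]
It is stable under differentiation and under multiplication by real powers of $\lambda$ and of $1+\lambda$. For $h\in\cA$ put
\begin{equation}\label{Phi}
\Phi[u,v]=\frac1{2\pi i}\int_{-i\infty}^{i\infty}h(\lambda)\,e^{\lambda u+v/\lambda}\,d\lambda .
\end{equation}
Then $\Phi_{uv}=\Phi$, and $\Phi=0$ for $u<a$, $v<b$ by Cauchy's theorem. Integrating by parts, we see that $\Phi$ and its derivatives are $O\big((1+|v|)^N(1+|u|)^{-N}\big)$ for every $N$. They also decrease rapidly when $u$ and $v$ tend to infinity with the same sign and comparable sizes, for the phase is then non-stationary.

Let $\mathsf j(s)={}_0F_1(;1-\gamma;-s)$, so that $B_{-\gamma}\,\mathsf j=-\mathsf j$. This function and its derivatives grow at most polynomially on $[0,\infty)$. For $0\le q\le1$,
\[ \Theta_q=\Phi[u,\,v+q(v-b)]\;\mathsf j(q\,r_1r_2) \]
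solves the equation with indices $(-\gamma,-\gamma)$ and vanishes in $W$. So does $\Theta=\int\eta(q)\Theta_q\,dq$ for $\eta\in C_c^\infty(0,1)$. Moreover $\Theta$ is a smooth function of $t$ with values in $\cS$. The decay in $z$ has just been noted, and the decay in $y$ follows on integrating by parts in $q$ with the equation of $\mathsf j$.

\emph{There is a wave $\phi\in\cE_{a,b}$ which equals $\Lambda\Theta$ for $|t|\le r$.} Indeed, let $c=\min(a,b)$ and multiply $\Lambda\Theta$ by a smooth function of $r_1$ equal to $0$ near $0$ and to $1$ for $r_1\ge c/2$. We get an $\cS$-valued solution of \eqref{kg} with a source supported in $\{r_1\le c/2\}\setminus W$. A point with $r_1\le c/2$ lies in $W$ if $|t|\le r$, and also if $t$ is between $0$ and $b-a$. In these two regions the cut-off changes nothing and there is no source. Let $\phi\in\cE$ have the same Cauchy data at $t=0$. It has the same data at $t=b-a$, so it belongs to $\cE_{a,b}$. By Duhamel's formula and causality with $\theta=-r$, it equals $\Lambda\Theta$ for $|t|\le r$.

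\section{From a Sonine function to a wave}\label{seclift}

We prove (ii) of Theorem \ref{th2}. Here $|\alpha|<1$, $n=0$ and $\gamma=\alpha$. Let $\cL$ be the Laplace transform, and put $\tilde f=\cL(u^\alpha f)$ for $f\in L^2_\alpha$. From $\cH_\alpha(e^{-pu})=p^{-\alpha-1}e^{-v/p}$ we get the classical relation
\begin{equation}\label{tric}
\widetilde{\cH_\alpha f}(p)=p^{-\alpha-1}\tilde f(1/p)\qquad(\Re p>0).
\end{equation}

We first compute $\Pi\phi_-$ and $E(\phi)$ for finite sums of the waves just built. With $\ls=(1+q)/\lambda$, they are given for $|t|\le r$ by
\[ \phi=r_1^{-\alpha}\int_0^1\mathsf j(qr_1r_2)\,\frac1{2\pi i}\int_{-i\infty}^{i\infty}H_q(\lambda)\,e^{\lambda u+\ls v}\,d\lambda\,dq ,\]
where $H_q(\lambda)$ is a finite sum of terms $\eta(q)e^{-qb/\lambda}h(\lambda)$. By \eqref{inter}, $E(\phi)$ is the energy of $r_1^\alpha\phi$ for the indices $(-\alpha,-\alpha)$. We apply Plancherel's theorem for $\cH_{-\alpha}$ in the variable $y^2/4$, and then for the Fourier transform in $z$. This gives, with a constant $c_\alpha>0$,
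\begin{equation}\label{en}
E(\phi)=c_\alpha\int_0^1q^\alpha\int_\RR(1+q+\xi^2)\,|H_q(i\xi)|^2\,d\xi\,dq .
\end{equation}
The integral over $r_2$ which defines $\Pi$ is the $\cH_{-\alpha}$ transform of an exponential, so
\[ u^\alpha\,\Pi\phi_-(u)=\frac{\Gamma(1-\alpha)}{2\pi i}\int_0^1\!\int_{-i\infty}^{i\infty}H_q(\lambda)(1+\ls)^{\alpha-1}e^{u\,p_q(\lambda)}\,d\lambda\,dq ,\]
where
\[ p_q(\lambda)=\lambda-\frac q{1+\ls}=\frac{\lambda(\lambda+1)}{\lambda+1+q},\qquad p_q'(\lambda)=1-\frac{q(1+q)}{(\lambda+1+q)^2}.\]
We have $\Re p_q\le0$ on the imaginary axis, and $|p_q'-1|\le\frac12$ for $\Re\lambda\ge0$. For real $p>0$ the equation $p_q(\lambda)=p$ has one negative root and one positive root $\lambda_q(p)$, with $\lambda_0(p)=p$. We take the Laplace transform in $u$ and close the contour to the right:
\begin{equation}\label{comp}
\widetilde{\Pi\phi_-}(p)=\int_0^1Z_q(\lambda_q(p))\,dq,\qquad Z_q=\frac{\Gamma(1-\alpha)(1+\ls)^{\alpha-1}}{p_q'}\,H_q .
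\end{equation}

Let $\HH^2$ be the Hardy space of $\Re\lambda>0$. The space $(1+\lambda)e^{a\lambda+b/\lambda}\cA$ contains $e^{-\varepsilon(\sqrt\lambda+1/\sqrt\lambda)}/(\lambda+c)$ for all $\varepsilon,c>0$, so it is dense in $\HH^2$. Hence our families $(1+\lambda)e^{a\lambda+b\ls}H_q$ are dense in $L^2(0,1;q^\alpha dq;\HH^2)$. By \eqref{en} the norm of this space is equivalent to $E(\phi)^{1/2}$. The right side of \eqref{comp} is continuous for it, because $\int_0^1q^{-\alpha}dq<\infty$. Finally $p'_q$ and $(1+\ls)/(1+1/\lambda)$ are bounded together with their inverses. As $\cE_{a,b}$ is closed, we conclude that \emph{every family $Z_q$ with}
\begin{equation}\label{adm}
\varpi\,e^{a\lambda+b\ls}Z_q\in L^2(0,1;q^\alpha dq;\HH^2),\qquad \varpi=(1+\lambda)(1+1/\lambda)^{1-\alpha},
\end{equation}
\emph{gives a wave $\phi\in\cE_{a,b}$ for which \eqref{comp} holds.}

Now let $f\in K^\alpha_{a,b}\cap Q_\alpha$ and put $\Xi(p)=e^{b/p}\tilde f(p)$. With $d^2p$ the area element, we claim that
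\begin{equation}\label{area}
\iint_{\Re p>0}|p|^2\big(|\Xi|^2+|\Xi'|^2\big)(\Re p)^\alpha\,d^2p<\infty .
\end{equation}
We use the following consequence of Plancherel's theorem:
\begin{equation}\label{berg}
\iint_{\Re p>0}|\cL k|^2(\Re p)^\alpha\,d^2p=2\pi\,\Gamma(\alpha+1)\int_0^\infty|k|^2(2u)^{-\alpha-1}du .
\end{equation}
For $|p|\ge1$ we have $|\Xi|+|\Xi'|\le C(|\tilde f|+|\tilde f'|)$. We apply \eqref{berg} to $(u^\alpha f)'$ and to $(u^{\alpha+1}f)'$. The right sides are finite because $f\in Q_\alpha$ vanishes on $(0,a)$.

For $|p|\le1$ put $\zeta=1/p$ and $k(u)=(u+b)^\alpha(\cH_\alpha f)(u+b)$. By \eqref{tric}, $\Xi(p)=\zeta^{\alpha+1}\cL k(\zeta)$. Hence
\[ |p|(|\Xi|+|\Xi'|)\le C|\zeta|^{\alpha+2}\big(|\cL k|+|\cL(uk)|\big)(\zeta),\qquad (\Re p)^\alpha d^2p=|\zeta|^{-2\alpha-4}(\Re\zeta)^\alpha d^2\zeta .\]
So it suffices that $\int|k|^2(u^{1-\alpha}+u^{-1-\alpha})\,du<\infty$. Since $\cH_\alpha f\in Q_\alpha$ and $\alpha<1$, the first term is finite, $k$ and $k'$ are in $L^2(du)$, and $k(0)=0$. The second term is then finite by Hardy's inequality, as $u^{-1-\alpha}\le1+u^{-2}$. This proves \eqref{area}.

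We shall choose $Z_q$ so that the integrand of \eqref{comp} is a derivative in $q$. The points $p=0$ and $p=\infty$ are separated by means of
\[ \chi(\lambda)=(1+\lambda)^{-7}\sum_{j=4}^7\binom7j\lambda^j,\qquad \chi(\lambda)+\chi(1/\lambda)=1 .\]
Put
\begin{gather*}
X_q(\lambda)=(1-q)\,\chi(\lambda)\,e^{-b\ls}\,\Xi(\lambda+q),\qquad Z_q=-(\partial_q+V_q\,\partial_\lambda)X_q,\\
V_q=-\frac{\partial_qp_q}{p_q'}=\frac{\lambda(\lambda+1)}{(\lambda+1+q)^2\,p_q'} .
\end{gather*}
In the half-plane the functions $\chi$, $\chi'$, $V_q$ are bounded, and at the origin they are $O(\lambda^4)$, $O(\lambda^3)$, $O(\lambda)$. Also $\varpi$ is $O(\lambda^{-2})$ at the origin and $O(\lambda)$ at infinity. Therefore, uniformly in $q$,
\[ |\varpi\,e^{b\ls}Z_q(\lambda)|\le C\,|\lambda|\,\big(|\Xi|+|\Xi'|\big)(\lambda+q)\qquad(\Re\lambda\ge0).\]
For fixed $q>0$ the functions $\lambda e^{a\lambda}\Xi(\lambda+q)$ and $\lambda e^{a\lambda}\Xi'(\lambda+q)$ are in $\HH^2$, as $f$ vanishes on $(0,a)$. Since $|\lambda|\le|\lambda+q|$, the bound \eqref{area} with $p=q+i\xi$ shows that \eqref{adm} holds.

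We have $\partial_q\lambda_q(p)=V_q(\lambda_q(p))$. So the corresponding wave $\phi^1\in\cE_{a,b}$ satisfies
\[ \widetilde{\Pi\phi^1_-}(p)=-\int_0^1\frac d{dq}X_q(\lambda_q(p))\,dq=X_0(p)=\chi(p)\tilde f(p).\]
Apply the same construction to $\cH_\alpha f\in K^\alpha_{b,a}$, then reverse time and change the sign. By Theorem \ref{th1} and \eqref{tric} this gives $\phi^2\in\cE_{a,b}$ with $\widetilde{\Pi\phi^2_-}(p)=\chi(1/p)\tilde f(p)$. Thus $f=\Pi(\phi^1+\phi^2)_-$, and (ii) is established.

\section{The higher orders}\label{secdens}

We turn to (iii). Put $s=\lambda+1/\lambda$ and $D=s+\frac d{du}$. For $N\ge0$ and $h\in\cA$ define
\[ e_N=e^{\lambda u}D^Nu^{N-\alpha}=N!\,u^{-\alpha}e^{\lambda u}L_N^{(-\alpha)}(-su),\qquad T_Nh=\frac1{2\pi i}\int_{-i\infty}^{i\infty}h\,e_N\,d\lambda .\]
Thus $T_0h$ is the function $f$ with $\tilde f=h$.

\emph{The closure of $T_0\cA$ contains $K^\alpha_{a,b}$.} Let $P_a$ be multiplication by the indicator function of $(0,a)$. The operator $P_b\cH_\alpha P_a$ is compact. Its norm is less than $1$, because the transform of a compactly supported function is entire. So the orthogonal complement of $K^\alpha_{a,b}$ is the direct sum of the ranges of $P_a$ and $\cH_\alpha P_b$. By uniqueness of the decomposition, this sum is the intersection of the corresponding sums for $a'>a$, $b'>b$. Hence the union of the $K^\alpha_{a',b'}$ is dense in $K^\alpha_{a,b}$.

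By multiplicative convolution with test functions supported near $1$, the class of those $f\in K^\alpha_{a,b}$ with all $(u\frac d{du})^jf$ in $L^2_\alpha$ is then dense. The transform $\cH_\alpha$ exchanges this class with the one for $(b,a)$. The class is stable under $B_\alpha=u^{-1}(u\frac d{du})(u\frac d{du}+\alpha)$, since $\cH_\alpha B_\alpha f=-v\,\cH_\alpha f$. It is therefore also stable under multiplication by $u$. So $f$ and $\cH_\alpha f$ are Schwartz functions, supported in $[a,\infty)$ and $[b,\infty)$. This gives the estimates defining $\cA$ for $\tilde f$, directly for $|\lambda|\ge1$ and through \eqref{tric} for $|\lambda|\le1$. The assertion follows.

Let $\mathcal V$ be the closure in $L^2_\alpha$ of the $\Pi\phi_-$, $\phi\in\cE_{a,b}$. It remains to show that $T_0\cA\subset\mathcal V$. Call $\Theta$ admissible if $\Pi(\Lambda\Theta)_-\in\mathcal V$. By the bounds on $\Phi$ and $\mathsf j$ and the factor $e^{-r_2}$, the map $q\mapsto\Pi(\Lambda\Theta_q)_-$ is $C^1$ from $[0,1]$ to $L^2_\alpha$. Its averages against test functions lie in $\mathcal V$, by Section \ref{seccaus}. So its value and its derivative at $q=0$ do too. That is,
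\[ \Phi\qquad\text{and}\qquad (v-b)\Phi_v-\frac{r_1r_2}{1-\gamma}\,\Phi \]
are admissible. The class \eqref{Phi} is stable under $\partial_u$, $\partial_v$ and $v\partial_v-u\partial_u$. Replace $\Phi$ by $\Phi_u+\Phi_v$, and note that $v\partial_v(\Phi_u+\Phi_v)=z\Phi+(v\partial_v-u\partial_u)\Phi_v$. It follows that
\[ \Theta'=(1-\gamma)(r_1-r_2)\Phi-r_1r_2(\Phi_u+\Phi_v) \]
is admissible.

On the past cone the plane wave in \eqref{Phi} is $e^{\lambda u-r_2/\lambda}$, and $\delta$ acts on its cofactor as $D-\partial/\partial r_2$. So the integrand for $(\Lambda\Phi)_-$ is $h\,e^{-r_2/\lambda}e_n$. With $\rho=u^{1-\gamma}$, the cofactor for $(\Lambda\Theta')_-$ is
\[ (D-\partial/\partial r_2)^n\big((1-\gamma)\rho-r_2D\rho\big)=(\beta+1)D^n\rho-r_2D^{n+1}\rho .\]
Now $sD^n\rho=D^{n+1}\rho-(1-\gamma)D^nu^{-\gamma}$. So, replacing $h$ by $sh$ and adding a multiple of $\Phi$, we obtain the integrand $h\,e^{-r_2/\lambda}(\beta+1-sr_2)\,e_{n+1}$. Under $\Pi$ the two integrands become
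\[ \Gamma(\beta+1)(1+1/\lambda)^{-\beta-1}h\,e_n,\qquad \Gamma(\beta+2)(1+1/\lambda)^{-\beta-2}(1-\lambda)\,h\,e_{n+1}.\]
Hence $\mathcal V$ contains $T_n\cA$ and $T_{n+1}\big((1-\lambda)\cA\big)$.

The three-term recurrence and the differentiation formula for Laguerre polynomials give
\[ N(N-\alpha)\lambda^{-2}e_{N-1}=s\,\partial_\lambda e_N-e_{N+1}+(N+1-\alpha+N\lambda^{-2})\,e_N .\]
We have $N\ne\alpha$ for $N=n,\dots,1$. Integrating by parts in $\lambda$ and descending, we find an integer $M$ with $T_0\big((1-\lambda)^M\cA\big)\subset\mathcal V$.

On the other hand $T_n=T_0R$, where $R$ is a differential operator of order $n$ in $\lambda$ whose coefficients are Laurent polynomials. Its leading coefficient $(-s)^n$ does not vanish at $\lambda=1$. Every finite jet at $1$ is that of an element of $\cA$, hence also that of an element of $R\cA$. So $\cA=R\cA+(1-\lambda)^M\cA$ and $T_0\cA\subset\mathcal V$. This ends the proof of Theorem \ref{th2}.

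\section{The Dirac system and the Fourier transform}

We come to Theorem \ref{th3}, and write $\partial_i=\partial/\partial x_i$. In the coordinates \eqref{conf} the free Klein-Gordon equation reads $\Omega_{tt}-|x|^{-2}(\partial_1^2+\partial_2^2)\Omega+\Omega=0$. Write an odd function as
\[ \Omega=x_2\,\phi^c(t,r_1,r_2)+x_1\,\phi^s(t,r_1,r_2).\]
We have $\partial_i^2=2B^{(i)}_{-1/2}$ on functions of $r_i$, and $\partial_i^2x_i=2x_iB^{(i)}_{1/2}$. So the free equation is the sum of the equations \eqref{kg} with indices $(-\frac12,\frac12)$ for $\phi^c$ and $(\frac12,-\frac12)$ for $\phi^s$. The sum of the two spaces $Q$ is the space of odd functions with $\int(|\partial_1g|^2+|\partial_2g|^2+|x|^2|g|^2)\,dx<\infty$. Test functions vanishing near $x=0$ are dense in it, a point of the plane having zero capacity. On both summands $\cF$ acts as $-i\,\cH_\alpha\otimes\cH_\beta$. Theorem \ref{th1} thus gives
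\begin{equation}\label{four}
\Omega_+=-i\,\cF\,\Omega_- .
\end{equation}

Let first $F,G$ be odd test functions vanishing near $0$. A point with $|t|\le r$ depends only on the data in a disc which does not contain the origin in its interior, and over which the covering is trivial. So $(\phi,\psi)$ is given by the usual formulas of flat space. Namely, if $W_t$ is convolution over that disc with $\sgn(t)\cos\sqrt{t^2-r^2}\big/\big(2\pi\sqrt{t^2-r^2}\big)$, then
\[ \phi=\partial_tW_tF-W_t(F_z+G+G_y),\qquad \psi=\partial_tW_tG+W_t(G_z+F-F_y).\]
The system \eqref{dirac} implies
\[ \partial_t(|\phi|^2+|\psi|^2)+\partial_z(|\phi|^2-|\psi|^2)+\partial_y(2\Re\,\phi\bar\psi)=0 .\]
Since $\nabla r=(x_1^2-x_2^2,\,2x_1x_2)/|x|^2$, Gauss' theorem yields, for $T>0$,
\begin{equation}\label{flux}
\int(|F|^2+|G|^2)|x|^2dx=2\int_{r<T}|k|^2dx+\int_{r>T}(|\phi|^2+|\psi|^2)\big|_{t=T}\,|x|^2dx ,
\end{equation}
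and likewise with $g$ at time $-T$. So $g$ and $k$ depend boundedly on $(F,G)$. For general data they are defined by continuity.

Each odd Klein-Gordon wave $\Omega$ gives two solutions of \eqref{dirac}. Their boundary values follow from the chain rule:
\begin{subequations}
\begin{align}
(\phi,\psi)&=(\Omega+\Omega_y,\,-\Omega_t-\Omega_z),& g&=(x_1+\partial_2)\Omega_-,\quad k=-(x_2+\partial_1)\Omega_+,\label{d1}\\
(\phi,\psi)&=(\Omega_t-\Omega_z,\,\Omega-\Omega_y),& g&=(x_2-\partial_1)\Omega_- .\label{d2}
\end{align}
\end{subequations}
These formulas hold when the Cauchy data of $\Omega$ are test functions vanishing near $0$, hence for every $\Omega$ of finite energy.

For such test data, Gauss' theorem and the unitarity in Theorem \ref{th1} show that the energy of $\Omega$ in $r>|t|$ tends to $0$ as $t\to\pm\infty$. For the solution \eqref{d1}, the last term of \eqref{flux} thus tends to $0$. Also \eqref{four} gives $\cF g=i(\partial_1+x_2)\cF\Omega_-=k$. So \eqref{iso} holds for these solutions.

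Their Cauchy data are dense. Indeed $G$ is arbitrary, the covering is trivial over each of the half-planes $z>0$ and $z<0$, and $(1+\partial_y)C_c^\infty(\RR)$ is dense in $L^2(\RR)$. Hence \eqref{iso} holds in general. A Fourier transform in $x_2$ turns $x_1+\partial_2$ into multiplication by $x_1+i\xi_2$. So the functions $(x_1+\partial_2)\Omega_-$ are dense among even functions, and every even $g$ is obtained. The formula for $\widehat f$ in \eqref{fdef} follows from $\widehat{w_j}=(-i)^jw_j$.

Let $K_j$ be the space of functions of parity $(-1)^j$ which vanish with their Fourier transform on $I=(-\sqrt{2a},\sqrt{2a})$. Let $\mathcal R_j$ be the space of the functions \eqref{fdef} coming from data which vanish for $z<2a$. For such data $g$ and $k$ vanish for $r_1<a$ by causality. Thus $\mathcal R_j\subset K_j$.

Conversely, let $f\in K_j$ and put
\[ f_1(x_1)=e^{-x_1^2/2}\int_0^{x_1}e^{s^2/2}f(s)\,ds,\qquad\text{so that}\qquad (x_1+\partial_1)f_1=f .\]
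The annihilation operator $x_1+\partial_1$ maps the form domain of the harmonic oscillator onto $L^2(\RR)$, with the Gaussian as kernel. So $f_1$ belongs to that domain and depends continuously on $f$. It has the parity opposite to that of $f$ and vanishes on $I$. Also $(x_1+\partial_1)\widehat{f_1}=-i\widehat f$, so $\widehat{f_1}=\widehat{f_1}(0)\,e^{-x_1^2/2}$ on $I$.

Suppose that $\widehat{f_1}(0)=0$, which is automatic for $j=0$. We apply (ii) of Theorem \ref{th2} with $b=a$, to $\phi^s$ if $j=0$ and to $\phi^c$ if $j=1$. It provides a finite energy wave $\Omega$, of parity $(-1)^j$ in $x_2$, with data vanishing for $z<2a$ and with $\int\Omega_-w_j\,dx_2=f_1$. The difference of the solutions \eqref{d1} and \eqref{d2} has
\[ g=(x_1+\partial_1)\Omega_-+(\partial_2-x_2)\Omega_- .\]
By parity the second term does not contribute to \eqref{fdef}, and the first contributes $f$. Therefore $\mathcal R_0=K_0$. Also $\mathcal R_1$ contains a closed subspace of $K_1$ of codimension at most one, so $\mathcal R_1$ is closed.

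Finally take for $\phi^s$ the waves of Section \ref{seccaus}, with $\alpha=\frac12$ and $b=a$. Use \eqref{d1} and let $\eta$ concentrate at $q=0$. The function \eqref{fdef} with $j=1$ converges to a fixed non-zero multiple of
\[ x_1\,T_0\big(\lambda^{-1}(1+1/\lambda)^{-3/2}h\big)(x_1^2/2).\]
These functions are dense in $K_1$, by Section \ref{secdens}. Hence $\mathcal R_1=K_1$.

By \eqref{iso}, the data corresponding to $f\otimes w_j$ are orthogonal to all data supported in $z\ge2a$ if and only if $f\perp\mathcal R_j$. This is the last assertion of Theorem \ref{th3}.

\section{Rindler wedges and concluding remarks}

One would like to have, as in \cite{bur}, a unitary correspondence between Sonine functions and waves. Consider on the wedge $u,v>0$ a system $\psi_u=-M\phi$, $\phi_v=-M\psi$, with values in a separable Hilbert space $\mathfrak h\ne0$ on which $M$ is a fixed positive injective self-adjoint operator. A free massive Dirac field in any dimension has this form, with $M^2=1-\Delta$ in the transverse variables. By the spectral theorem and \cite[Theorem 4]{bur}, the scattering $S_M$ from $\phi[\cdot,0]$ to $\psi[0,\cdot]$ has the kernel $MJ_0(2M\sqrt{uv})$. The waves supported causally in the translated wedge $u\ge a$, $v\ge b$ are those whose past value $g$ satisfies $P_ag=0$ and $P_bS_Mg=0$.

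\begin{theorem}
Let $\mathfrak h'$ be a Hilbert space. Suppose that a unitary operator from $L^2_\nu\otimes\mathfrak h'$ onto $L^2(0,\infty;\mathfrak h)$ maps $K^\nu_{a,b}\otimes\mathfrak h'$ onto $\{g: P_ag=0,\ P_bS_Mg=0\}$ for all $a,b\ge0$. Then $\nu=0$.
\end{theorem}

To see this, take $b=0$ and then $a=0$. The operator conjugates $P_a$ to $P_a$, and $\cH_\nu P_b\cH_\nu$ to $S_MP_bS_M$. Hence
\[ \|P_b\cH_\nu P_a\|=\|P_bS_MP_a\|=\sup_{m\in\operatorname{spec}M}\|P_{m^2b}\cH_0P_a\| .\]
If $M$ is unbounded, the right side is $1$ while the left side is smaller. If $M$ is bounded, let $ab\to0$. The right side is then of exact order $(ab)^{1/2}$, and the left side is of exact order $(ab)^{(\nu+1)/2}$. So $\nu=0$.

Section \ref{secrad} also applies to single-valued free waves on $\RR^{1+d}$, $d\ge2$, with $\nu=2l+d-2$ on spherical harmonics of degree $l$. For odd $d$, equation \eqref{radscat} says that the scattering is $\exp\big(\frac{i\pi}2|x|(1-\Delta)\big)$. Up to a dilation this is the inversion operator of the minimal representation of the conformal group, whose kernel was computed by Kobayashi and Mano \cite{km}. For even $d$ the factor $\epsilon$ remains, and this is why antiperiodic fields are needed in Theorem \ref{th3}. The case $\nu=1$, where $r\varphi$ solves the two-dimensional equation, is the scattering of \cite{bur}.

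Burnol also suggested that waves on a curved Einstein spacetime might account for the Fourier transform. Part (ii) of Theorem \ref{th2} admits such a reading. Let $0<|\alpha|<1$ and $\beta=-\alpha$. By \eqref{inter}, $\phi$ solves \eqref{kg} exactly when $y^{3/2-\alpha}r_1^\alpha e^{iy'}\phi$ solves the free Klein-Gordon equation of squared mass $\alpha^2-\frac94$ for the anti-de~Sitter metric $y^{-2}(dt^2-dz^2-dy^2-dy'^2)$. The field behaves like $y^{3/2-\alpha}$ on the half $z>0$ of the conformal boundary, and like $y^{3/2+\alpha}$ on the other half. Every Hankel transform of order between $-1$ and $1$ is thus a factor of the scattering of a free field on a spacetime of constant curvature.

\end{document}
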